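\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Prescribing hypercyclic directions]{Universal holomorphic maps with slow growth:\\ which directions can be prescribed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets of directions along which a holomorphic map $\C^n\to\C^m$ of given growth can be hypercyclic. The criterion is plurisubharmonic, holds for every growth rate, and yields covering conditions with optimal exponents. In particular, countability in a theorem of Guo and Xie can be replaced by strong measure zero, and by nothing weaker. In one variable, the least order of growth is the Hausdorff dimension of the set, and an integral test decides when all directions can occur.
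\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\T_a:F\mapsto F(\bullet+a)$ act on the space of holomorphic maps $\C^n\to\C^m$ with the compact-open topology. A map is {\sl hypercyclic} for $\T_a$ if its orbit is dense. The first examples, with $n=m=1$, go back to Birkhoff~\cite{Bir}. They are necessarily transcendental, and Du\u{\i}os Ruis~\cite{DR} found that their growth is subject to no other restriction (see also~\cite{ChS}).

We are concerned with the set of {\sl hypercyclic directions}
\[
I_F:=\{\theta\in\Sp^{2n-1}: F\text{ is hypercyclic for }\T_\theta\}.
\]
A {\sl growth function} is a continuous nondecreasing $\phi:[0,\infty)\to[e,\infty)$ with $\phi(r)/r^N\to\infty$ for every $N$. Call $E\subset\Sp^{2n-1}$ {\sl $\phi$-admissible} if $E\subset I_F$ for some holomorphic $F:\C^n\to\C^m$ with
\[
\|F(z)\|\le\phi(\|z\|)\qquad{\scriptstyle(\forall\,z\,\in\,\C^n)}.
\]
Monotonicity and the bound $\phi\ge e$ are only normalizations, since a positive $\phi$ can be replaced by a multiple of $\inf_{t\ge r}\phi(t)$.

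\begin{thm}[{Guo--Xie \cite[Theorem A]{GX1}}]\label{GX}
Countable sets are $\phi$-admissible for every growth function $\phi$.
\end{thm}

Without a growth restriction, $I_F$ can be the whole sphere, by Costakis--Sambarino~\cite{CS} and Bayart--Gauthier~\cite{BG}. For $n=1$, Guo and Xie showed that some uncountable set is always $\phi$-admissible, and that for a suitable $\phi$ all $\phi$-admissible sets have Hausdorff dimension zero \cite[Theorems E, D]{GX1}. For $n\ge2$ they obtained Lebesgue measure zero \cite[Theorem C]{GX2}. They asked for conditions answering the following.

\begin{ques}[{cf.\ \cite[Question 1.10]{GX2}}]\label{Q}
Given $\phi$, which sets are $\phi$-admissible?
\end{ques}

\noindent{\bf Convention.} We put $\Phi=\log\phi$, abbreviate plurisubharmonic to psh, and write $\B(c,r)$ for open balls. The letter $C$ denotes constants which may change from line to line.

\begin{defi}
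Let $u\ge0$ be psh on $\C^n$ and let $R\ge2$. The pair $(c,R)$ is a {\sl well} of $u$ if
\[
u=0\ \text{ on }\B(c,R),\qquad u\ge R\ \text{ on }\partial\B(c,R^2).
\]
Wells $(c_j,R_j)$ form a {\sl system} if the balls $\overline\B(c_j,R_j^2)$ are disjoint. The system {\sl captures} $\theta\in\Sp^{2n-1}$ if it has a subsequence along which $R_j\to\infty$ and the distance from $c_j$ to the ray $\R_+\theta$ is bounded.
\end{defi}

\begin{main}\label{A}
For all $n,m\ge1$ and every growth function $\phi$, a set $E\subset\Sp^{2n-1}$ is $\phi$-admissible if and only if some psh function $u$, with $0\le u(z)\le C\Phi(\|z\|)$ for some $C$, has a system of wells capturing every direction in $E$.
\end{main}

This answers Question~\ref{Q}. It shows that admissibility does not depend on $m$, and is unchanged when $\phi$ is raised to a positive power.

To get explicit conditions, we introduce the degree available at radius $r$,
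\[
d(r):=\inf_{t>r}\frac{\Phi(t)}{\log(t/r)}.
\]
If $\phi(r)=r^{\psi(r)}$ with $\psi$ nondecreasing, then $\psi(r)\le d(r)\le2\psi(r^2)$. If $\Phi(r)\asymp r^\rho$, then $d(r)\asymp r^\rho$.

\begin{defi}
Let $\nu$ be positive, nondecreasing and unbounded on $(0,\infty)$. A set is {\sl $\nu$-thin} if, for every $\epsilon>0$, it can be covered by balls whose radii $\delta_j$ satisfy
\begin{equation}\label{thin}
\#\{j:\delta_j\ge1/r\}\le\epsilon\,\nu(r)\qquad{\scriptstyle(\forall\,r\,>\,0)}.
\end{equation}
\end{defi}

\begin{main}\label{B}
Let $n,m\ge1$ and let $\phi$ be a growth function.
\begin{itemize}
\item[(i)] If $\phi(r)=O(e^r)$, then every $d^{1/4}$-thin set is $\phi$-admissible.
\item[(ii)] Every $\phi$-admissible set is $d^{\,n}$-thin.
\item[(iii)] For every $n$, statement {\rm(i)} is false with any exponent larger than $1/4$, and statement {\rm(ii)} is false with any exponent smaller than $n$.
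\end{itemize}
\end{main}

For each $\nu$, the $\nu$-thin sets include all countable sets and some dense $G_\delta$ sets. As $\phi$ can always be lowered to $\min\{\phi,e^{1+r}\}$, part (i) strictly extends Theorem~\ref{GX} for every $\phi$.

Recall that $E$ has {\sl strong measure zero} if, for every sequence $\epsilon_j>0$, it can be covered by a sequence of balls of radii at most $\epsilon_j$.

\begin{main}\label{Cc}
A set $E\subset\Sp^{2n-1}$ is $\phi$-admissible for every growth function $\phi$ if and only if it has strong measure zero.
\end{main}

Uncountable sets of strong measure zero exist under the continuum hypothesis, but not in Laver's model~\cite{Lav}. So, already for $n=1$, the converse of Theorem~\ref{GX} is independent of ZFC.

In one variable we also find the exact growth needed for all directions, as asked in \cite[Question 1.14(3)]{GX2}.

\begin{main}\label{D}
Let $n=1$. If $\int_1^\infty d(r)r^{-2}dr=\infty$, then $\Sp^1$ is $\phi$-admissible. Otherwise all $\phi$-admissible sets have length zero. When $\Phi$ is convex in $\log r$, the divergence condition is equivalent to
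\[
\int_1^\infty\frac{\log\phi(r)}{r^2}\,dr=\infty.
\]
\end{main}

Power series with positive coefficients, as used in \cite{GX1}, satisfy this convexity. Next, the exponent $1/4$ improves to $1$ when $\Phi$ grows like a power.

\begin{main}\label{E}
Suppose that $\Phi(r)/r^\alpha$ is eventually nondecreasing for some $\alpha>0$. If $n=1$, a set is $\phi$-admissible if and only if it is $\Phi$-thin. If $n\ge2$ and $\Phi(r)=O(r^b)$ with $b<1$, every $\Phi$-thin set is $\phi$-admissible.
\end{main}

Let $\ord E$ be the infimum of the orders of the maps $F$ with $E\subset I_F$.

\begin{main}\label{F}
We always have $\ord E\ge\frac1n\dim_HE$. If $n=1$ or $\dim_HE<1$, then $\ord E\le\dim_HE$. In particular $\ord E=\dim_HE$ for all $E\subset\Sp^1$. For $n\ge2$ the real sphere attains the lower bound:
\[
\ord(\Sp^{2n-1}\cap\R^n)=1-1/n.
\]
\end{main}

Thus $\dim_HI_F=0$ whenever $F$ has order zero, and the dimension asked for in \cite[Question 1.9]{GX2} is $0$ for all $n,m$.

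Section~\ref{back} collects known tools. Section~\ref{con} constructs psh functions with wells on given rays. The theorems are proved in Section~\ref{proofs}, and Section~\ref{refl} states what remains open.

\section{\bf Background}\label{back}

\subsection{Translations}
Conejero, M\"uller and Peris~\cite{CMP} proved that a vector with dense orbit under a strongly continuous semigroup $(T_t)_{t\ge0}$ of operators on a Fr\'echet space is hypercyclic for each $T_t$, $t>0$. Hence $\theta\in I_F$ if and only if $\{\T_{t\theta}F\}_{t\ge0}$ is dense, and then $F$ is hypercyclic for all $\T_{t\theta}$, $t>0$.

It follows that $I_F$ is unchanged when $F$ is replaced by $aF(\bullet/2)$, $a\ne0$. So a bound $\|F(z)\|\le C\phi(\|z\|+1)$ suffices for admissibility. Hypercyclic directions also survive passing to one coordinate of $F$, and restricting $F$ to a complex line through $0$ which contains them.

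By \cite{CS,BG}, on every $\C^N$ some entire function $f$ is hypercyclic for all nontrivial translations. Take $N=n+1$ and put $U(z)=(f(z,1),\dots,f(z,m))$. The operator $f\mapsto U$ is continuous, onto, and commutes with translations in $z$. We thus obtain, and fix, a map
\begin{equation}\label{U}
U:\C^n\to\C^m\quad\text{with}\quad I_U=\Sp^{2n-1}.
\end{equation}

\subsection{Plurisubharmonic functions}
We use the standard {\sl gluing lemma}. Let $u$ be psh on $W$ and $v$ psh on an open set $W'\subset W$, with $\limsup_{z\to\zeta}v(z)\le u(\zeta)$ for $\zeta\in W\cap\partial W'$. Then $u$ remains psh when replaced by $\max\{u,v\}$ on $W'$.

The next estimate is \cite[Lemma 4.4.1]{Hor} for smooth strictly psh weights, and follows in general by regularization (see also \cite{Dem}).

\begin{thm}[H\"ormander]\label{L2}
Let $\omega$ be psh on $\C^n$, with Levi form at least $\gamma\cdot\mathrm{Id}$ for a continuous $\gamma\ge0$. For each smooth $\bar\partial$-closed $(0,1)$-form $g$ with compact support in $\{\gamma>0\}$, the equation $\bar\partial v=g$ has a solution with
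$\int|v|^2e^{-\omega}\le2\int|g|^2\gamma^{-1}e^{-\omega}$.
\end{thm}

\subsection{Degree and thinness}
The function $d$ is positive, nondecreasing and unbounded. By definition,
\begin{equation}\label{deg}
d(r)\le\Phi(er),\qquad d(r)\log^+(t/r)\le\Phi(t)\qquad{\scriptstyle(\forall\,r,\,t\,>\,0)}.
\end{equation}

A small $\epsilon$ in \eqref{thin} forces all radii to be small, so only large $r$ matter. For $M\ge1$, the unit vectors in a ball of radius $M\delta$ all lie within $\delta$ of some set of at most $CM^{2n}$ unit vectors. We call this {\sl subdivision}. It shows that replacing $\nu(r)$ by $C\nu(Cr)$ does not change thinness.

A cover with $\sum\delta_j^s\le\epsilon$ satisfies \eqref{thin} for $\nu=r^s$. Conversely, \eqref{thin} for $\nu=r^s$ gives $\delta_j\le(\epsilon/j)^{1/s}$ after ordering the radii. Hence
\begin{equation}\label{dim}
\dim_HE=\inf\{s>0:E\text{ is }r^s\text{-thin}\}.
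\end{equation}

\section{\bf Construction}\label{con}

Only the direction of a well is imposed, while its distance from the origin is free. We use this freedom to line up $K$ wells along a curve on which harmonic measure is comparable to length. Their cost is then $O(K)$, however the directions cluster.

\subsection{One variable case}
In logarithmic coordinates, rays become horizontal lines.

\begin{lem}\label{plane}
Let $y_1,\dots,y_K\in[0,1]$, repetitions allowed. There are points $\xi_j$ with $\im\xi_j=y_j$ and $|\xi_j|\le30$, and a subharmonic $V$ on $\C$, such that the discs $\Delta_j=\B(\xi_j,1/K)$ are disjoint and, with an absolute constant $C$,
\begin{gather*}
V(\xi)\le CK(1+|\xi|)\ \text{ on }\C,\qquad V\ge0\ \text{ outside }\textstyle\bigcup\Delta_j,\\
\big|V(\xi)-\log(K|\xi-\xi_j|)\big|\le C\ \text{ on }\Delta_j\setminus\{\xi_j\}.
\end{gather*}
\end{lem}

\begin{proof}
{\em Step 1: a Lipschitz holomorphic function.} Order the numbers as $0=y_0\le y_1\le\dots\le y_K\le y_{K+1}=1$. Let $a=(a_0,\dots,a_K)$ lie in the standard simplex. Starting from $0$, lay consecutive intervals $J_0,I_1,J_1,\dots,I_K,J_K$ on $\R$, with $|I_j|=1/K$ and $|J_j|=4a_j/\pi$. Put $J=\bigcup J_j$ and consider Pommerenke's function~\cite{Pom}
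\[
h_a(\zeta)=\tanh\Big(\frac14\int_J\frac{dt}{t-\zeta}\Big)\qquad{\scriptstyle(\im\zeta\,>\,0)}.
\]
The integral has imaginary part in $(0,\pi)$, so $|h_a|<1$ and $\im h_a>0$. The function $h_a$ extends continuously to $\R$ minus finitely many points, and is real on $\R\setminus J$. At infinity $h_a=-1/(\pi\zeta)+O(|\zeta|^{-2})$, so Cauchy's theorem on large half-discs gives $\int_\R\im h_a=1$. Therefore
\[
a\longmapsto\Big(\int_{J_j}\im h_a\Big)_{0\le j\le K}
\]
maps the simplex to itself. It is continuous by dominated convergence, and maps each face into itself. So it has degree one and is onto. Choose $a$ with image $(y_{j+1}-y_j)_j$. Then $f(\zeta)=\int_0^\zeta h_a$ is $1$-Lipschitz on the closed upper half-plane, and $\im f=y_j$ on $I_j$.

{\em Step 2: the points.} On $H=\{\im\zeta>-1/K\}$ put $g(\zeta)=10\zeta+f(\zeta+\ii/K)$. Then
\[
9|\zeta-\zeta'|\le|g(\zeta)-g(\zeta')|\le11|\zeta-\zeta'|.
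\]
If $t_j$ is the midpoint of $I_j$, then $|\im g(t_j+\ii s)-y_j-10s|\le s+1/K$. By the intermediate value theorem there is $\zeta_j=t_j+\ii s_j$ with $|s_j|\le1/(8K)$ and $\im g(\zeta_j)=y_j$. The points $\xi_j=g(\zeta_j)$ are $9/K$-separated, $|\xi_j|\le30$, and $\Delta_j\subset g(\B(\zeta_j,1/(8K)))$.

{\em Step 3: the function.} Fix a smooth convex $\chi$ on $\R$ which vanishes on $(-\infty,-\frac12]$, is affine on $[1,\infty)$, and has $\chi''\ge1$ on $[-\frac14,\frac14]$. Let $W=\chi(K\im g^{-1})$ on $g(H)$ and $W=0$ elsewhere. Since $g(\{\im\zeta\ge-1/(2K)\})$ is closed in $\C$, the function $W$ is smooth and subharmonic. Moreover $0\le W\le CK(1+|\xi|)$, and on $\Delta_j$ we have $W\le C$ and $\Delta W\ge K^2/121$.

Fix $\sigma$ with compact support in the unit disc, equal to $\log|\xi|$ near $0$ and smooth elsewhere, so that $\Delta\sigma\ge-C'$ for some $C'>0$. Then $V=121C'W+\sum_j\sigma(K(\xi-\xi_j))$ has all the stated properties.
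\end{proof}

\subsection{General case}
Put $\eta=10^{-4}$ and fix an $\eta$-dense set $\{e_1,\dots,e_q\}\subset\Sp^{2n-1}$. Let
\[
Q_0=\overline\B(0,1),\qquad Q_i=\overline\B(10^ie_i,10^i/4)\quad(1\le i\le q),\qquad\Lambda=10^{q+1}.
\]
Write $\lambda Q_i$ for concentric dilates, $Q=\bigcup_{i\ge1}Q_i$, and $\Omega$ for the interior of $\bigcup_{i\ge1}2Q_i$. The balls $2Q_i$ are disjoint, and $\overline\Omega\subset\{5\le\|z\|<\Lambda\}$.

A real hyperplane separates each $Q_i$ from the preceding ones, so $Q_0\cup Q$ is polynomially convex by Kallin's lemma~\cite{Kal}. By compactness, there are finitely many polynomials $p_l$ with $\max|p_l|<1$ on $Q_0\cup Q$ and $\max|p_l|>1$ on $\partial\Omega$. A large multiple $\Psi$ of $\log\max|p_l|$ then satisfies, for some $C_0\ge1$,
\begin{equation}\label{Psi}
\Psi<-1\text{ on }Q_0\cup Q,\qquad\Psi>1\text{ on }\partial\Omega,\qquad\Psi^+(z)\le C_0\log^+\|z\|.
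\end{equation}

\begin{defi}
An {\sl $(r,R)$-block} of {\sl cost} $A>0$ and {\sl height} $\tau\ge0$ is a finite set $X$ together with a psh function $v$ near $\overline\Omega$, such that:
\begin{itemize}
\item the balls $\overline\B(x,R^2/r)$, $x\in X$, are disjoint and lie in $Q$;
\item $0\le v\le\tau+A$ everywhere, and $v\ge\tau$ on $\partial Q$;
\item $v=0$ on $\B(x,R/r)$ and $v\ge1$ on $\partial\B(x,R^2/r)$, for all $x\in X$.
\end{itemize}
\end{defi}

\begin{lem}\label{block}
Let $0<b<1$, or let $b=n=1$. There is $C_1=C_1(n,b)\ge2$ with the following property. If $R\ge C_1$, $K\ge1$ and $KR^3\le r^b$, then for any set $\Theta$ of at most $K$ unit vectors there is an $(r,R)$-block of cost $C_1K$ whose set $X$ meets every ray $\R_+\theta$, $\theta\in\Theta$. Its height is at most $\log r$, and equals $\log(r/R)$ if $b<1$.
\end{lem}

\begin{proof}
We work near each $2Q_i$ separately, in unitary coordinates with $e_i=(1,0,\dots,0)$. List the elements of $\Theta$ within $\eta$ of $e_i$, and add copies of $e_i$ to get $K$ vectors $\theta^j$. Using the principal logarithm, define a bounded holomorphic function $\xi(z)$ near $2Q_i$ by
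\[
z_1=10^i\exp\big(4\eta(\xi-\ii/2)\big).
\]
On the ray $\R_+\theta^j$, $\im\xi$ is a constant $y_j\in[0,1]$. Apply Lemma~\ref{plane}. As $|\xi_j|\le30$, this ray contains a point $x_j\in\frac12Q_i$ with $\xi(x_j)=\xi_j$.

The tubes $\mathcal T_j=\xi^{-1}(\Delta_j)$ are disjoint. Since $R^2/r\le1/(KR)$, we have $\overline\B(x_j,R^2/r)\subset\mathcal T_j\cap Q_i$ for $R$ large. The psh function $\tilde V=V\circ\xi$ is at most $CK$, is nonnegative outside the tubes, and satisfies
\[
\big|\tilde V(z)-\log(K|z_1-x_{j,1}|)\big|\le C_2\quad\text{in }\mathcal T_j.
\]

If $b=n=1$, take $\tau=\log(r/(KR))-C_2$ and $v=(\tilde V+\tau)^+$. The tubes are now small neighbourhoods of the $x_j$ and miss $\partial Q_i$. We have $\tau\ge2\log R-C_2$, $v=0$ on $\B(x_j,R/r)$, and $v\ge\log R-2C_2$ on $\partial\B(x_j,R^2/r)$. This is a block for $R$ large.

If $b<1$, take $\tau=\log(r/R)$ and $v_0=\tilde V/(1-b)+\tau+\log(2\Lambda)$. Put
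\[
v=\max\big\{v_0,\ \log^+(r\|z-x_j\|/R)\big\}\ \text{ in }\mathcal T_j,\qquad v=v_0\ \text{ elsewhere}.
\]
The second entry is at most $\tau+\log(2\Lambda)$, so $v$ is psh by gluing, and $0\le v\le\tau+CK$. On $\partial Q_i$ we have $\|z-x_j\|>1$, hence $v\ge\tau$. For $R$ large, $\tilde V\le-(1-b)\log r$ on $\B(x_j,R/r)$, so there $v_0\le\log(2\Lambda/R)\le0$ and $v=0$. Finally $v\ge\log R\ge1$ on $\partial\B(x_j,R^2/r)$.
\end{proof}

\subsection{Patching the blocks}
Put $c_0=1/(6C_0)$.

\begin{pro}\label{patch}
Let $r_{k+1}\ge\Lambda r_k>0$ and $a_k\ge1$ for all $k$. Suppose that for all large $k$ there is an $(r_k,R_k)$-block $(X_k,v_k)$, $R_k\ge2$, of cost $A_k$ and height $\tau_k$, with
\begin{equation}\label{cond}
R_k\tau_k\le\sum_{i<k}\log\frac{r_k}{r_i},\qquad R_kA_k\le a_k,\qquad
\sum_{i<k}a_i\log\frac{r_k}{r_i}\le c_0a_k\Big(1+\frac{\tau_k}{A_k}\Big).
\end{equation}
Then the pairs $(r_kx,R_k)$, with $x\in X_k$ and $k$ large, form a system of wells of a psh function $u$ with
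\[
0\le u(z)\le2C_0\sum_ka_k\log^+(\|z\|/r_k).
\]
\end{pro}

\begin{proof}
Let the hypotheses hold for $k\ge k_0$, where $k_0$ is not the first index. Define
\[
w_k=\begin{cases}
v_k-\tau_k-A_k&\text{on }Q,\\
\max\{v_k-\tau_k-A_k,\ A_k\Psi\}&\text{on }\Omega\setminus Q,\\
A_k\Psi^+&\text{outside }\Omega.
\end{cases}
\]
By \eqref{Psi} and gluing, $w_k$ is psh and $w_k\le C_0A_k\log^+\|z\|$. It vanishes on $Q_0$, is nonnegative outside $\Omega$, is at least $A_k$ on $\partial\Omega$, and equals $-\tau_k-A_k$ on $\B(x,R_k/r_k)$ for $x\in X_k$. Consider the locally finite sum
\[
\tilde u(z)=\sum_k\log^+\frac{\|z\|}{r_k}+\sum_{k\ge k_0}\frac{a_k}{A_k}\,w_k\Big(\frac z{r_k}\Big).
\]
The sets $r_k\overline\Omega$ are disjoint. Let $u=\max\{\tilde u,R_kv_k(\bullet/r_k)\}$ on $r_k\Omega$ for $k\ge k_0$, and $u=\tilde u$ elsewhere. Then $u\ge0$. The first two inequalities in \eqref{cond} give
\[
R_kv_k\le\sum_{i<k}\log(r_k/r_i)+a_k.
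\]
The right side is at most $\tilde u$ on $\partial(r_k\Omega)$, so $u$ is psh. Since $\|z\|\ge5r_k$ on $r_k\Omega$, the upper bound for $u$ follows too.

On $\B(r_kx,R_k)$ the terms of index greater than $k$ vanish, so the third inequality gives
\[
\tilde u\le\log\Lambda+2C_0\sum_{i<k}a_i\log\frac{\Lambda r_k}{r_i}-a_k\Big(1+\frac{\tau_k}{A_k}\Big)\le0.
\]
Hence $u=0$ there. On $\partial\B(r_kx,R_k^2)$ we have $u\ge R_kv_k(\bullet/r_k)\ge R_k$.
\end{proof}

\begin{cor}\label{geo}
For $\alpha>0$ there is $L=L(n,\alpha)\ge\Lambda$ with the following property. Suppose that, for all large $k$, we have $r_{k+1}\ge Lr_k$ and $0<a_k\le d(r_k)$, the sequence $a_k/r_k^\alpha$ is nondecreasing, and there are $(r_k,R_k)$-blocks with $R_k\ge2$ and $R_k(A_k+\tau_k)\le Ca_k$. Then the pairs $(r_kx,R_k)$, with $x\in X_k$ and $k$ large, form a system of wells of a psh function $0\le u\le C\Phi(\|z\|)$.
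\end{cor}

\begin{proof}
Drop finitely many indices, and regard the blocks as having height $0$ and cost $A_k+\tau_k$. After multiplying all $a_k$ by one large constant, we have $a_k\ge1$ and the first two inequalities in \eqref{cond}. As $\log x\le\frac2\alpha x^{\alpha/2}$, the third holds for $L$ large:
\[
\sum_{i<k}a_i\log\frac{r_k}{r_i}\le\frac{2a_k}\alpha\sum_{j\ge1}L^{-j\alpha/2}\le c_0a_k.
\]
For $r_k\le t<r_{k+1}$, this inequality at the index $k-1$ and \eqref{deg} give
\[
\sum_ia_i\log^+\frac t{r_i}\le2a_{k-1}\log\frac t{r_{k-1}}+a_k\log\frac t{r_k}\le C\Phi(t).\qedhere
\]
\end{proof}

When the blocks come from sets $\Theta_k$ by Lemma~\ref{block}, we have $\|r_kx\|<\Lambda r_k$. Therefore
\begin{equation}\label{capt}
\theta\text{ is captured if }\operatorname{dist}(\theta,\Theta_k)\le1/r_k\text{ along a subsequence with }R_k\to\infty.
\end{equation}

\section{\bf Proofs}\label{proofs}

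\subsection{Proof of Theorem~\ref{A}}\label{pfA}

\subsubsection*{Sufficiency}
Weights vanishing on prescribed sets are used with H\"ormander's theorem in \cite{BGLS,Glu}. To avoid any loss in the number of wells, we multiply two families of solutions. This is the device of Drury and Varopoulos from interpolation theory (see \cite[Ch.~VII, \S2]{Gar}).

Choose $\epsilon>0$ with $\epsilon u\le\Phi(\|z\|)$. Discard all wells with $R_j$ below a large constant, and the well, if any, with $0\in\overline\B(c_j,R_j^2)$. Put
\[
\beta_j=\sqrt{R_j},\qquad q_j(z)=\beta_j\log\frac{16(1+\|z-c_j\|^2)}{R_j^2}.
\]
Then $q_j\le-\beta_j$ on $\B(c_j,R_j/8)$, and $\beta_j\le q_j\le\epsilon R_j$ for $R_j/2\le\|z-c_j\|\le R_j^2$. By gluing, the function
\[
\omega=\begin{cases}
q_j&\text{on }\B(c_j,R_j),\\
\max\{q_j,\epsilon u\}&\text{on }\B(c_j,R_j^2)\setminus\B(c_j,R_j/2),\\
\epsilon u&\text{elsewhere}
\end{cases}
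\]
is psh. Its Levi form is at least $R_j^{-4}$ on $\B(c_j,R_j)$. The point of $\overline\B(c_j,R_j^2)$ nearest to $0$ is a boundary point, where $u\ge R_j$. Hence $\epsilon R_j\le\Phi(\|z\|)$ on this ball, and $\omega\le\Phi(\|z\|)$ everywhere.

Let $P_j(c_j+\bullet)$ be the Taylor polynomial of degree $N(R_j)$ of the map $U$ in \eqref{U}. Here $N(R)\to\infty$ so slowly that $\|P_j\|\le e^{\beta_j/4}$ on $\B(c_j,R_j)$. We build $F$ one coordinate at a time, and so treat $P_j$ as scalar. Take smooth functions $0\le\chi_j\le1$, compactly supported in $\B(c_j,R_j)$, equal to $1$ on $\B(c_j,R_j/2)$, with $|\bar\partial\chi_j|\le1$.

Let $v_j$ be the solution of $\bar\partial v_j=P_j\bar\partial\chi_j$ of least norm in $L^2(e^{-\omega})$. Least solutions depend linearly on the data. So for every finitely supported sequence $(\lambda_j)$, Theorem~\ref{L2} gives
\begin{equation}\label{l2}
\int\Big|\sum\lambda_jv_j\Big|^2e^{-\omega}\le C\sum|\lambda_j|^2R_j^{2n+4}e^{-\beta_j/2}\le C\sum|\lambda_j|^2.
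\end{equation}
The functions $h_j=\chi_jP_j-v_j$ are entire. The $\chi_jP_j$ have disjoint supports and satisfy $|\chi_jP_j|^2\le\phi(\|z\|)$. Apply the mean value inequality on $\B(z,1)$ to $\sum\lambda_jh_j$, use \eqref{l2}, and take the supremum over $\sum|\lambda_j|^2\le1$. We get
\[
\sum_j|h_j(z)|^2\le C\phi(\|z\|+1)\qquad{\scriptstyle(\forall\,z\,\in\,\C^n)}.
\]
On $\B(c_k,R_k/8)$ all $v_j$ are holomorphic and $\omega\le-\beta_k$. The same argument gives
\[
\sum_j|v_j(z)|^2\le Ce^{-\beta_k}\qquad{\scriptstyle(\forall\,z\,\in\,\B(c_k,\,R_k/10))}.
\]

Define $v_j'$ and $h_j'$ likewise, with $1$ in place of $P_j$, and set $F=\sum_jh_jh_j'$. By Cauchy--Schwarz the series converges absolutely, with partial sums bounded by $C\phi(\|z\|+1)$. So $F$ is entire and obeys this bound. On $\B(c_k,R_k/10)$,
\[
|F-P_k|=\Big|\sum_jv_jv_j'-v_k-P_kv_k'\Big|\le Ce^{-\beta_k/4}.
\]
Assembling the coordinates, we obtain $\T_{c_k}F\to U$ as $R_k\to\infty$.

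Let $\theta$ be captured. Along a subsequence with $R_k\to\infty$, there are $t_k\ge0$ such that $t_k\theta-c_k$ tends to some $y\in\C^n$. Then $\T_{t_k\theta}F\to\T_yU$. The closure of $\{\T_{t\theta}F\}_{t\ge0}$ is $\T_\theta$-invariant and contains $\T_yU$, which is hypercyclic for $\T_\theta$. Hence $\theta\in I_F$.

\subsubsection*{Necessity}
Let $E\subset I_F$ and $\|F(z)\|\le\phi(\|z\|)$. Let $f$ be a small multiple of the first coordinate of $F(\bullet/2)$. By Cauchy's estimates, $G=(\partial f/\partial z_i)_{i\le n}$ satisfies $\|G(z)\|\le\phi(\|z\|)$. Put $u=\log^+\|G\|$. For large integers $R$ define
\begin{gather*}
G_R(z)=\big((z_i/2R)^R\big)_{i\le n},\qquad\eta_R=\tfrac14\min_{\|z\|=1}\|G_R(z)\|,\\
S_R=\{c:\|G(c+z)-G_R(z)\|<\eta_R\text{ for }\|z\|\le4R^2\}.
\end{gather*}
Since $G_R$ is the gradient of a polynomial, each ray $\R_+\theta$, $\theta\in E$, meets $S_R$ in an unbounded set.

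Let $c\in S_R$. We have $\|G_R\|\le\sqrt n\,2^{-R}$ on $\B(0,R)$ and $\|G_R\|\ge(R/(2\sqrt n))^R$ on $\partial\B(0,R^2)$, so $(c,R)$ is a well of $u$. The set $Z(c)$ of zeros of $G$ in $\B(c,4R^2)$ lies in $\B(c,1)$. By Rouch\'e's theorem it has total multiplicity $R^n$.

Suppose that $c'\in S_{R'}$ with $R'\le R$, and that $\overline\B(c',R'^2)$ meets $\overline\B(c,R^2)$. Then $Z(c')\subset Z(c)$, so $\|c-c'\|<2$. This in turn gives $Z(c)\subset Z(c')$, whence $R=R'$. Now choose a maximal system among all these wells. Every point of $S_R$ is within distance $2$ of the centre of a chosen well $(c,R)$. So the system captures every direction in $E$.\qed

\subsection{Proof of Theorem~\ref{B}}

\subsubsection*{Part {\rm(i)}}
Take the union of covers \eqref{thin} with $\epsilon=2^{-l}$, $l\ge1$. At most $d(r)^{1/4}$ of these balls have radius at least $1/r$, and each point of $E$ lies in arbitrarily small ones. For $k\ge5$ put
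\begin{gather*}
D_k=\exp(2^k-k^2),\qquad\rho_k=\inf\{r\ge1:d(r)\ge D_k\},\qquad r_k=\Lambda^k\rho_k,\\
a_k=2^{-k}D_k,\qquad R_k=\frac1{\log r_k}\sum_{5\le i<k}\log\frac{r_k}{r_i}.
\end{gather*}
Then $R_k\le k$ and $R_k\to\infty$. By \eqref{deg} and $\phi=O(e^r)$, we have $D_k\le d(r_k)\le Cr_k$.

Let $k$ be large. At most $D_{k+1}^{1/4}$ balls have radius in $(1/\rho_{k+1},1/\rho_k]$. By subdivision, the unit vectors in them lie within $1/r_k$ of a set $\Theta_k$ of at most $K_k=\lceil C^kD_{k+1}^{1/4}\rceil$ unit vectors. Since
\[
\log K_k=2^{k-1}-k^2/4+O(k),
\]
we have $K_kR_k^3\le r_k^{2/3}$. Lemma~\ref{block} gives blocks with $A_k=C_1K_k$ and $\frac12\log r_k\le\tau_k\le\log r_k$.

The first two inequalities in \eqref{cond} are now clear. The left side of the third is at most $ka_{k-1}\log r_k$, so the third follows from
\[
\log\frac{a_k}{a_{k-1}K_k}=\frac{k^2}4+O(k).
\]
Finally $\sum a_k\log^+(t/r_k)\le\sum2^{-k}\Phi(t)$ by \eqref{deg}. Proposition~\ref{patch}, \eqref{capt} and Theorem~\ref{A} show that $E$ is $\phi$-admissible.

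\subsubsection*{Part {\rm(ii)}}
We count the wells $(c,R)$ chosen at the end of Subsection~\ref{pfA}, for fixed $R$. The method is that of the coarse B\'ezout theorem of \cite{BP}.

Given $r$, let $D$ be the integer with $d(r)<D\le d(r)+1$. There is $t>r$ with $\phi(t)\le(t/r)^D$. For $k>D$, the homogeneous part of degree $k$ of $G$ is bounded on $\B(0,r/2)$ by $\phi(t)(r/2t)^k\le2^{-k}$. So for $r\ge r_0(R)$, the Taylor polynomial $P$ of $G$ of degree $D$ is within $\eta_R$ of $G$ on this ball. By Rouch\'e's theorem, $P$ has $R^n$ isolated zeros, with multiplicity, in each $\B(c,1)$ with $\|c\|\le r/4$. By B\'ezout's theorem, there are at most $(D/R)^n$ such centres.

The balls $\B(c/\|c\|,4/\|c\|)$ with $\|c\|\ge r_0(R)$ cover $E$. Subdivide each into $C$ balls of radius $1/(4\|c\|)$. The new cover satisfies \eqref{thin} with $\nu=d^{\,n}$ and $\epsilon=CR^{-n}$. As $R$ is arbitrary, $E$ is $d^{\,n}$-thin.

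\subsubsection*{Part {\rm(iii)}: the exponent $n$}
Theorem~\ref{F}, whose proof does not use (iii), gives a set $E$ with $\ord E=\frac1n\dim_HE>0$. For $0<s<n$ choose $\rho>\ord E$ with $s\rho<\dim_HE$, and let $\Phi=1+r^\rho$. Then $E$ is $\phi$-admissible, but is not $d^s$-thin by \eqref{dim}.

\subsubsection*{Part {\rm(iii)}: the exponent $1/4$}
By restriction to a complex line, we may take $n=m=1$. Let $\Phi(r)=1+(\log^+r)^{3/2}$, so that $d(r)\asymp(\log r)^{1/2}$. Given $s>1/4$, fix $1/4<s_0<s_1<\min\{s,1\}$ and put $\rho_k=\exp(4^k)$. Let $E_k$ consist of $M_k=\lceil2^{s_1k}\rceil$ equally spaced closed arcs of length $1/\rho_k$, and let $E=\limsup E_k$. Since $\sum_{\rho_k\le r}M_k\le Cd(r)^{s_1}$, the arcs with $k$ large show that $E$ is $d^s$-thin.

Suppose that $E\subset I_F$ with $|F|\le C\phi$. Adding a constant, assume $F(0)=1$. Let $N(t)$ count the zeros $a$ with $|a|\le t$. Jensen's formula gives $N(\rho_k)\le C2^k$, and Hadamard's theorem gives $F(z)=\prod(1-z/a)$.

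Call a zero $c$ {\sl flat} if $|F|\le1$ on $\overline\B(c,1)$. Let $\Theta_l$ be the set of directions of the flat zeros with $\rho_l\le|c|<\rho_{l+1}$, and let $U_l$ be its $2/\rho_l$-neighbourhood in $\Sp^1$. Approximating $z/4$ on $\overline\B(0,2)$ shows that each hypercyclic ray passes within distance $1$ of infinitely many flat zeros. Thus
\begin{equation}\label{Ul}
I_F\subset\limsup U_l,\qquad\#\Theta_l\le C2^l,\qquad\sum_{l>k}|U_l|=o(1/\rho_k).
\end{equation}
Let $K_l$ be the size of a maximal $4^{-l}$-separated subset of $\Theta_l$.

{\em Step 1: $N(\rho_{l+2})\ge\frac12K_lN(\rho_{l-1})$ for large $l$.} Let $c$ be flat with $t=|c|\in[\rho_l,\rho_{l+1})$. Averaging $\log|F|$ over $\partial\B(c,1)$ gives
\[
\sum_a\log\frac{\max\{1,|a-c|\}}{|a|}\le0.
\]
Each zero with $|a|\le\rho_{l-1}\le t^{1/4}$ contributes at least $\frac34\log t-\log2$. Each zero in $\B(c,4^{-l-2}t)$ contributes at least $-\log(2t)$. The other zeros with $|a|\le t^2$ together contribute at least $-Cl2^l$, and $l2^l=o(\log t)$. Those with $|a|>t^2$ contribute at least $-2\sum|a|^{-1/2}>-\infty$.

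Hence $\B(c,4^{-l-2}t)$ contains at least $\frac12N(\rho_{l-1})$ zeros. For $4^{-l}$-separated directions these discs are disjoint, which proves Step 1.

{\em Step 2: $\max_{l\le k}K_l\le2^{s_0k}$ for infinitely many $k$.} Otherwise, for every large $k$ there is $l=l(k)\le k$ with $K_l>2^{s_0k}$, and $l(k)\to\infty$. Put $x_k=\log_2N(\rho_k)\le k+C$ and $\lambda=\liminf x_k/k\in[0,1]$. Step 1 gives
\[
l+C\ge x_{l+2}\ge s_0k+\lambda l-o(k).
\]
So $\lambda<1$ and $l\ge s_0k/(1-\lambda)-o(k)$. Substituting back, $x_{k+2}\ge x_{l+2}\ge s_0k/(1-\lambda)-o(k)$. Therefore $\lambda(1-\lambda)\ge s_0>1/4$, which is impossible.

{\em Step 3: a missed direction.} For $k$ large, every arc $J$ of $E_k$ satisfies $\sum_{l>k}|U_l|\le|J|/2$. Take a much larger $k'$ as in Step 2, and put $M=M_{k'}$. Then $J$ contains at least $M|J|/2\pi-3$ arcs of $E_{k'}$, and any arc $I$ meets at most $M|I|/2\pi+3$ of them.

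By \eqref{Ul}, the sets $U_l$ with $k<l\le s_1k'/2$ together meet at most $M|J|/4\pi+C\sqrt M$ arcs of $E_{k'}$. For $s_1k'/2<l\le k'$, the set $U_l$ is covered by $K_l$ arcs of length $C/M$. These sets together meet at most $Ck'2^{s_0k'}=o(M)$ arcs of $E_{k'}$.

Hence some arc $J'\subset J$ of $E_{k'}$ misses $U_l$ for all $k<l\le k'$. Iterating, we obtain a point of $E$ outside $\limsup U_l$. This contradicts \eqref{Ul}.\qed

\subsection{Proof of Theorem~\ref{Cc}}
A set of strong measure zero is $\nu$-thin for every $\nu$: cover it with radii $\delta_j$ so small that $\epsilon\nu(1/\delta_j)\ge j$. Theorem~\ref{B}(i), applied to $\min\{\phi,e^{1+r}\}$, shows that it is $\phi$-admissible.

Conversely, let $\epsilon_j<1/e$ decrease strictly to $0$. As $d(r)\le\Phi(r^2)/\log r$, we can choose $\phi$ so slow that $d(1/\epsilon_j)^n\le Cj$ for all $j$. By Theorem~\ref{B}(ii) with $\epsilon<1/C$, a $\phi$-admissible set has a cover in which, for each $j$, fewer than $j$ balls have radius at least $\epsilon_j$. Listed by decreasing radii, the $j$-th ball has radius less than $\epsilon_j$.\qed

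\subsection{Proof of Theorem~\ref{D}}
For small $\epsilon$, a cover \eqref{thin} with $\nu=d$ has $\sum\delta_j\le\epsilon\int_1^\infty d(r)r^{-2}dr$. With Theorem~\ref{B}(ii), this settles the convergent case.

Suppose that the integral diverges. Put $L=L(1,\frac12)$ and $b_j=\min\{d(L^j),L^j\}$, so that $\sum b_jL^{-j}=\infty$. Call $j$ a {\sl record} if $b_jL^{-j/2}\ge b_iL^{-i/2}$ for all $i\le j$. If $j$ is the last record not exceeding $i$, then $b_iL^{-i}\le b_jL^{-j}L^{-(i-j)/2}$. So the series still diverges over the records $j_1<j_2<\cdots$.

Put $r_k=L^{j_k}$ and $a_k=b_{j_k}$. Then $a_k/\sqrt{r_k}$ is nondecreasing and $\sum a_k/r_k=\infty$. Choose $R_k\to\infty$ with $1\le R_k\le k$, so slowly that $K_k=\lfloor a_k/R_k^3\rfloor$ satisfies $\sum K_k/r_k=\infty$.

For $k=1,2,\dots$ in turn, lay $K_k$ arcs of length $1/r_k$ end to end around the circle, and let $\Theta_k$ be the set of their midpoints. Every direction is covered infinitely often. Since $K_kR_k^3\le r_k$, Lemma~\ref{block} with $b=1$ gives blocks for large $k$, and $R_k(C_1K_k+\log r_k)\le Ca_k$. Corollary~\ref{geo}, \eqref{capt} and Theorem~\ref{A} show that $\Sp^1$ is $\phi$-admissible.

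If $\Phi$ is convex in $\log r$, then $r\Phi'(r)\le d(r)\le\Phi(er)$ almost everywhere. The last assertion follows, because $\int_1^\infty\Phi'(r)r^{-1}dr=\int_1^\infty(\Phi(r)-\Phi(1))r^{-2}dr$.\qed

\subsection{Proof of Theorem~\ref{E}}
For large $r$ and all $\lambda\ge1$ we have $\Phi(\lambda r)\ge\lambda^\alpha\Phi(r)$. Hence $d(\lambda r)\ge\lambda^\alpha d(r)$ and $e\alpha\Phi(r)\le d(r)\le\Phi(er)$. So $\Phi$-thin means $d$-thin, and necessity for $n=1$ is Theorem~\ref{B}(ii).

Let $E$ be $d$-thin. If $n=1$ and $d(r)/r$ is unbounded at infinity, Theorem~\ref{D} applies, since $\int_r^\infty d(t)t^{-2}dt\ge d(r)/r$. So we may assume $d(r)\le C_3r^b$ for $r\ge1$, where $b=1$ if $n=1$. With $L=L(n,\alpha)$, put
\[
r_k=L^k,\qquad a_k=d(r_k),\qquad R_k=C_1+p(k),\qquad K_k=\lfloor a_k/(C_3R_k^3)\rfloor,
\]
where $2^{p(k)}$ is the largest power of $2$ dividing $k$.

For each $p\ge0$ take a cover \eqref{thin} of $E$, with $\nu=d$ and a small $\epsilon_p$. Assign each of its balls, of radius $\delta\le1$, to the least $k$ with $p(k)=p$ and $r_k\ge1/\delta$. Then $r_k\delta\le L^{2^{p+1}}$, and at most $\epsilon_pa_k$ balls are assigned to $k$. By subdivision, the unit vectors in them lie within $1/r_k$ of a set $\Theta_k$ of at most $C(p)\epsilon_pa_k$ unit vectors. Choose $\epsilon_p$ so small that $\#\Theta_k\le K_k$ whenever $p(k)=p$.

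For large $k$ we have $K_k\ge1$, $K_kR_k^3\le r_k^b$ and $R_k(C_1K_k+\log r_k)\le Ca_k$. Lemma~\ref{block} and Corollary~\ref{geo} provide a system of wells. Each $\theta\in E$ is, for every $p$, within $1/r_k$ of some $\Theta_k$ with $p(k)=p$. We conclude by \eqref{capt} and Theorem~\ref{A}.\qed

\subsection{Proof of Theorem~\ref{F}}
The two inequalities follow from \eqref{dim} and Theorems~\ref{B}(ii) and~\ref{E}, applied to $\Phi=1+r^\rho$. It remains to show that the real sphere is admissible for this $\Phi$ when $n\ge2$ and $\rho>\gamma:=1-1/n$.

With $L=L(n,\rho)$, put $r_k=L^k$, $R_k=k$, $K_k=r_k^\gamma$ and $a_k=e\rho\,r_k^\rho\le d(r_k)$. Let
\[
X_k=K_k^{-1}\mathbb Z^n\cap\bigcup_{i\ge1}\tfrac12Q_i,\qquad
v_k(z)=\log^+\Big(\frac{r_k}{2\pi K_kR_k}\max_{l\le n}|\sin(\pi K_kz_l)|\Big).
\]
Note that $K_kR_k^2/r_k\to0$. So for $k$ large, $x\in X_k$ and $\|z-x\|\le R_k^2/r_k$, the maximum lies between $\pi K_k\|z-x\|/(2\sqrt n)$ and $2\pi K_k\|z-x\|$. Thus $(X_k,v_k)$ is an $(r_k,R_k)$-block of height $0$ and cost $CK_k$, and Corollary~\ref{geo} applies.

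Let $\theta$ be a real unit vector. By Dirichlet's approximation theorem, infinitely many $p\in\mathbb Z^n$ satisfy
\[
\big\|\theta-p/\|p\|\big\|\le C\|p\|^{-1/\gamma}.
\]
For such a $p$, choose $k$ with $K_{k-1}<\|p\|\le K_k$. The right side is then at most $CL/r_k$. The ray $\R_+p$ meets some $\frac12Q_i$, $i\ge1$, in a segment longer than $1$, so a positive integer multiple $x$ of $p/K_k$ lies in $X_k$. The distance from $r_kx$ to $\R_+\theta$ is at most $CL\Lambda$. Hence $\theta$ is captured, and Theorem~\ref{A} applies.\qed

\section{\bf Reflections}\label{refl}

Theorem~\ref{A} is exact in all cases, but we have turned it into an exact covering condition only in the settings of Theorems~\ref{Cc}--\ref{E}. For $n\ge2$ and a general fixed $\phi$, no criterion can depend on the metric of $E$ alone. Indeed, by Theorem~\ref{F}, the real great circle in $\C^2$ has $\ord=1/2$. The unit circle of a complex line is isometric to it, and has $\ord\ge1$ by restriction to that line.

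\begin{ques}
What is $\ord\Sp^{2n-1}$ for $n\ge2$? Theorem~\ref{F} gives only a lower bound.
\end{ques}

For $n=1$ and very slow growth, the proof of Theorem~\ref{B}(iii) shows that costs multiply from one scale to the next, so counting zeros no longer decides admissibility.

\begin{ques}
For $n=1$ and $\Phi(r)\asymp(\log r)^p$ with $p>1$, can the admissible sets be described by covers and logarithmic capacities?
\end{ques}

\end{document}
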